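# Exact Equilibria in Anonymous Games: FIXP-Completeness with Two Strategies

Claude

*Autonomous unpublished manuscript*

## Abstract

In a two-strategy anonymous game each player decides whether to enter, and her payoff depends only on this decision and on the number of other entrants. We prove that computing an exact Nash equilibrium of such a game is FIXP-complete, and that approximating one in distance is $\mathrm{FIXP}_a$-complete. Both statements were previously known for three or more strategies.

The results follow from an exact simulation. From any three-player game we construct, in polynomial time, a two-strategy anonymous game whose equilibria project onto precisely the equilibria of the given game, up to rescaling coordinates. One step of the proof resembles an argument that Babaioff, Cai and Lucier used to confine all equilibria of a pricing game. There, a player's sensitivity to her own action outweighs her interaction with the others. Here, the equilibrium itself generates that sensitivity, which vanishes only when a prescribed system of equations is solved exactly.

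## 1 Introduction

Many strategic decisions are binary. A citizen votes or abstains, a firm enters a market or stays out, and often each cares only about how many others act. These *two-strategy anonymous games* are described by $O(n^2)$ numbers for $n$ players. They are also unusually easy to solve approximately: for every fixed $c<1$, a profile in which nobody can gain more than $n^{-c}$ can be found in polynomial time [CDS17].

Exact equilibria are less well understood. Daskalakis and Papadimitriou [DP15] conjectured that they are hard to compute in anonymous games, and asked whether two-strategy games always have a rational equilibrium. Goldberg and Turchetta [GT15] showed that they need not. Chen, Durfee and Orfanou [CDO15] proved PPAD-hardness with seven strategies, and Liu [Liu26] recently proved it with two.

PPAD-hardness does not determine the complexity of the exact problem, because a profile with tiny incentives to deviate can be far from every equilibrium. The class that captures exact equilibria of general games is FIXP [EY10]. Liu proved that anonymous games with *three* strategies are FIXP-complete, which leaves one case: *can players who see only a single count be made to solve an arbitrary fixed point problem exactly?*

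We show that they can.

**Theorem 1.1.** *Computing an exact Nash equilibrium of a two-strategy anonymous game is FIXP-complete under separable-linear reductions. Computing a point within a given distance of an exact equilibrium, with the distance written in binary, is $\mathrm{FIXP}_a$-complete.*

Our reduction preserves the whole set of equilibria.

**Theorem 1.2 (Informal).** *The equilibrium set of any three-player game is, after rescaling coordinates, a coordinate projection of the equilibrium set of a two-strategy anonymous game of polynomial size.*

It follows that deciding whether an equilibrium lies in a given box is $\exists\mathbb R$-complete, and that equilibria can require arbitrary real algebraic numbers.

**Proof Techniques.** We take the general idea of confining all equilibria from Babaioff, Cai and Lucier [BCL24]. They study a bundle seller facing single-item competitors, each of whom is affected by the others through a sum that omits her own term. They control every equilibrium by a case distinction. In one case their revenue bound holds outright. In the other, each competitor's interaction through the sum is weaker than the sensitivity $\lambda$ of her revenue to her own price. This confines her price to a short interval, where the sum can be estimated.

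We use a similar case distinction to solve equations $C(p)=0$, where $p$ lists rescaled entry probabilities. We arrange that player $j$'s gain from entering is approximately
$$-\lambda\,(p_j-\theta_j)-(MC(p))_j$$
for a base point $\theta$ and a matrix $M$. With a constant $\lambda$, the two terms would balance at a point with nonzero error. We therefore let other players generate $\lambda$, so that it grows with $\|C(p)\|$ and with the distance from a box. If $\lambda=0$, the equations hold exactly. If $\lambda>0$, all players are confined near $\theta$, where a boundary condition gives a contradiction. The estimate of the sum in [BCL24] uses the Berry–Esseen theorem. Our players enter rarely, so we use a first-order expansion.

A second difficulty is that an anonymous player sees only symmetric functions that are affine in each variable. The equations $C$ must therefore be linear in the coefficients of the polynomial whose roots are the players' probabilities. We place some players in exact mirror pairs, and make the even part of that polynomial a known multiple of a perfect square. Linear conditions on the square can then express arbitrary quadratic equations.

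**Model extensions.** Adding strictly dominated strategies gives Theorem 1.1 for every fixed number $k\ge2$ of strategies. It also holds when a player's payoff depends only on the total number of entrants, herself included: take partial sums of her gains as payoffs (cf. [GT15]).

**Organization.** Section 2 gives definitions. Section 3 makes a player's gain depend on her own mixed strategy. Section 4 proves the containment theorem. Section 5 encodes quadratic equations and derives the main results. The appendices contain the remaining proofs.

### Additional Related Work

**Anonymous games.** The closest work is [Liu26]. It proves the three-strategy version of Theorem 1.1, PPAD-completeness for two strategies at exponentially small incentive error, and a conditional quasi-polynomial lower bound for three strategies. Our proofs do not use those results. The idea of fixing an aggregate so that a player can infer her own probability from the others appears in [DP09], using distinguishable player types, and in [CDO15], using extra strategies. Section 3 implements it with neither.

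**Exact fixed points.** Etessami and Yannakakis [EY10] introduced FIXP and proved that three-player games are complete for it. We also borrow four standard devices: Nash's map [Nas51], the Poincaré–Miranda boundary condition, exact penalty functions [Zan67], and exponents with distinct pairwise sums (Sidon sets).

## 2 Model and Preliminaries

**The game.** Each player *enters* or *stays out*. Player $i$ has a rational *gain* $g_i(k)$, her payoff from entering minus her payoff from staying out when $k$ others enter. Scaling gains does not change equilibria, so we do not normalize them.

Let $y_i$ be her probability of entering. Let $X$ be the number of entrants and $X_{-i}$ the number other than $i$. A profile is an *equilibrium* if, for every $i$,
$$y_i>0\ \Rightarrow\ \mathbb E\,g_i(X_{-i})\ge0,\qquad y_i<1\ \Rightarrow\ \mathbb E\,g_i(X_{-i})\le0 .$$

**Forms.** Let $e_k$ be the $k$th elementary symmetric polynomial, with $e_0=1$. A *form* is a finite rational combination $L=\sum_k\ell_ke_k$, given by its list of coefficients. It can be evaluated on a list of any length, and appending zeros does not change its value. We use three facts.

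1. If $Y$ counts the entrants among players with probabilities $y$, then $L(y)=\mathbb E\sum_k\ell_k\binom Yk$.
2. For a list $b$ of rationals there is a form $L^b$ with $L^b(y,b)=L(y)$ for all $y$. To obtain it, divide $\sum_ke_kt^k$ by $\prod_j(1+b_jt)$ as a power series. We call $L^b$ the *extension of $L$ by $b$*.
3. For a fixed number of variables, the coefficients of $\prod_j(t-y_j)$ are forms. So are its values at rational points, and its coefficients after a rational shift of $t$.

**Complexity classes.** A *separable-linear reduction* maps instances in polynomial time. It recovers each coordinate of a solution as $ay+b$, where $y$ is one coordinate of any solution of the new instance and the rationals $a,b$ are computed in polynomial time. FIXP consists of the problems that reduce in this way to finding a Brouwer fixed point of a map given by a circuit over $\{+,-,\times,/,\max,\min\}$. The class $\mathrm{FIXP}_a$ consists of the corresponding problems of approximation in distance. For three-player games with rational payoffs, the exact problem is FIXP-complete and the approximation problem is $\mathrm{FIXP}_a$-complete [EY10].

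**Conventions.** We write $x_+=\max(x,0)$, and $\|\cdot\|$ is the maximum norm. A parameter is *sufficiently small* if it equals $2^{-q(\ell)}$, where $\ell$ is the bit length of all data fixed before it and $q$ is a large enough fixed polynomial. We make a constant number of such choices, so all numbers have polynomial length.

## 3 Making a Player Sensitive to Her Own Strategy

A player's expected gain does not depend on her own probability. If the sum of all probabilities is known, however, she can recover her own by subtraction. The next proposition fixes this sum in every equilibrium.

**Proposition 3.1.** *Let $I$ be a set of players, each declared* tied *or* free*, and let $f$ be one more player, the* filler*. Fix a rational budget $T\in(0,1/16]$, and for each $i\in I$ a form $L_i$ and a rational weight $\Gamma_i\ge1$. One can construct in polynomial time a game containing these players with the following properties, where $y$ lists the probabilities of $I\cup\{f\}$.*

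*(a) In every equilibrium $\sum_iy_i=T$. Moreover, there are $\mu\ge0$ and $\mu_i\in[\Gamma_i\mu,8\Gamma_i\mu]$, with $\mu=0$ if $y_f>0$, such that*
$$
\begin{aligned}
&y_i=(L_i(y_{-i})-\mu_i)_+ &&\text{for tied } i,\\
&L_i(y_{-i})\le\mu_i,\ \text{ with equality if } y_i>0, &&\text{for free } i.
\end{aligned}\tag{1}
$$

*(b) Every $y\ge0$ with sum $T$ that satisfies (1) with all $\mu_i=0$ extends to an equilibrium.*

*Proof.* Call the $n$ players of $I\cup\{f\}$ the *crowd*. Add $m=n+2$ *guards*, and put $\sigma=1/(100m)$. One guard, the *anchor*, has gain $m-1+T-k$. The other guards are *ordinary* and have gain $\mathbf 1[k<m]-3/4$.

For $i\in I$, let $Y_{-i}$ count the other entrants in the crowd. Choose $\psi_i$ so that $\mathbb E\psi_i(Y_{-i})$ equals $L_i(y_{-i})$ if $i$ is free, and $L_i(y_{-i})+\sum_{j\ne i}y_j-T$ if $i$ is tied. Put $\psi_f=0$ and $\Gamma_f=1$. Define $\varphi_i(k)=0$ for $k<m$, and recursively
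$$(1-\sigma)\varphi_i(m+k)+\sigma\varphi_i(m+k-1)=\psi_i(k)\qquad(0\le k<n).$$
Let $U\ge1$ bound all $|\varphi_i|$. Crowd player $i$ has gain $\varphi_i(k)-(\Gamma_iU/\sigma)h(k)$, where
$$h(k)=1\quad(k<m),\qquad h(k)=\Big(\frac{-\sigma}{1-\sigma}\Big)^{k-m+1}\quad(k\ge m).$$

Fix an equilibrium, and call a player *active* if she enters with positive probability. Some crowd player is active. Otherwise every guard would enter surely, and the filler would strictly prefer to enter.

Since $|h(k)|\le2\sigma$ for $k\ge m$, every active crowd player has $\Pr[X_{-i}<m]\le3\sigma$. Hence $\Pr[X<m]\le3\sigma$, and for every crowd player
$$\Pr[X\le m\text{ and } i\text{ enters}]\le3\sigma .$$
The crowd and the anchor together have fewer than $m$ members, so some ordinary guard is active. This gives $\Pr[X\le m]\ge3/4$. Thus no crowd player enters with probability at least $3/4-3\sigma n\ge1/2$. By independence, each guard stays out with probability at most $2\Pr[X<m]\le6\sigma$.

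In particular the anchor is active, so $\sum_iy_i\le T+6\sigma m<1/4$. The ordinary guards therefore have positive gain and enter surely. The anchor's gain is then $T-\sum_iy_i\ge0$.

Let $\sigma'$ be the probability that the anchor stays out. For every crowd player,
$$\mathbb E\,h(X_{-i})=\mu_0\prod_{j\ne i}\Big(1-\frac{y_j}{1-\sigma}\Big),\qquad \mu_0=\frac{\sigma'-\sigma}{1-\sigma},$$
and the product lies in $[1/2,1]$. As $y_f<1$, we get $\mu_0\ge0$, with equality if $y_f>0$. So $\sigma'>0$, the anchor is indifferent, and $\sum_iy_i=T$.

Finally, $|\mathbb E\varphi_i(X_{-i})-\mathbb E\psi_i(Y_{-i})|\le2U\mu_0$. With $\mu=U\mu_0/(4\sigma)$, player $i$'s expected gain is therefore $\mathbb E\psi_i(Y_{-i})-\mu_i$ for some $\mu_i\in[\Gamma_i\mu,8\Gamma_i\mu]$. For a tied player $\mathbb E\psi_i(Y_{-i})=L_i(y_{-i})-y_i$. Since every $y_i<1$, this proves (1).

For (b), let the ordinary guards enter surely and let the anchor stay out with probability $\sigma$. The formulas above verify every equilibrium condition. ∎

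## 4 Solving Equations Exactly via Containment

We now describe a class of equation systems that a game can solve without error.

A *core system* has $N\ge3$ players, divided into a tied set $\mathcal T$, a nonempty free set $\mathcal F$ and a filler $f$. Its data, all rational, are:

- a base point $\theta\in[1/2,3/2]^N$, with sum $\Theta$;
- a *tie* form $H_i$ for each $i\in\mathcal T$;
- a *coordinate* form $\xi_j$ and a *constraint* form $C_j$ for each $j\in\mathcal F$;
- an $\mathcal F\times\mathcal F$ matrix $M$, and numbers $0<\delta\le1/(20N)$ and $B_0\ge1$.

On $\Omega=\{p\in\mathbb R_{\ge0}^N:\sum_ip_i\le2N\}$ define
$$r(p)=\max\Big\{\Big|\sum_ip_i-\Theta\Big|,\ \max_{i\in\mathcal T}|p_i-H_i(p_{-i})|\Big\},\qquad v(p)=(\|\xi(p)\|-1)_+ ,$$
and let $\pi$ be the form $e_N/\prod_i\theta_i$. A *solution* is a point $p\in\Omega$ with $r(p)=0$, $v(p)=0$ and $C(p)=0$.

Put $\varrho=64N$. A point $p\in\Omega$ *tracks* a vector $u\in[-\varrho,\varrho]^{\mathcal F}$ if
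$$r(p)\le\delta\quad\text{and}\quad\|p_{\mathcal F}-\theta_{\mathcal F}-Mu\|\le\delta .$$

**Definition 4.1.** A core system is *admissible* if the following hold.

- **(A1)** $|H_i(p_{-i})-\theta_i|\le1/(20N)$ on $\Omega$, and $\|Mu\|\le1/(20N)$ whenever $\|u\|\le\varrho$.
- **(A2)** If $p$ tracks $u$, then $\|\xi(p)-u\|\le1/4$ and $3/4\le\pi(p)\le3/2$.
- **(A3)** If $p$ tracks some vector and $|\xi_j(p)|\ge1$, then
$$\operatorname{sgn}(\xi_j(p))\,C_j(p)\ge-B_0\big(v(p)+r(p)\big)-\frac{\|C(p)\|}{4\varrho}.$$

Condition (A2) says that the free players can steer the coordinates $\xi$. Condition (A3) says that $-C$ points into the box $\|\xi\|\le1$, up to errors proportional to the violations.

**Theorem 4.2.** *Given an admissible core system, one can construct in polynomial time a two-strategy anonymous game and a rational $s>0$ with the following properties. In every equilibrium, the core players enter with probabilities $sp$ for a solution $p$. Every solution with $\pi(p)\ge1/2$ arises in this way.*

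### 4.1 The Construction

Let $B\ge B_0$ bound the operator norm of $M$. Let it also bound the absolute values and $\ell_1$-Lipschitz constants of $H_i,\xi_j,C_j,(MC)_j$ and $\pi$ on nonnegative lists with sum at most $2N$. Put $\beta=8\varrho B$. Choose $\kappa$ sufficiently small and put $\alpha=\kappa^{N+2}$. Then choose $s$, $\gamma$ and $\tau$ sufficiently small, in that order.

We apply Proposition 3.1 to the core together with two further kinds of tied players.

**Alarms.** Alarms enter when a requirement is violated. Core players and alarms are called *small*, and the *position* of a small player is her probability divided by $s$. Each tied small player has a *target* form $G_i$ with a leading factor $c_i$:

| Players | Target $G_i$ | $c_i$ |
|---|---|---|
| core player $i\in\mathcal T$ | $H_i$ | $1$ |
| two equation alarms for each $j\in\mathcal F$ | $\pm\alpha C_j$ | $\alpha$ |
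| two box alarms for each $j\in\mathcal F$ | $\alpha\beta(\pm\xi_j-1)$ | $\alpha\beta$ |
| $N+1$ product alarms | $\kappa(1/2-\pi)$ | $\kappa$ |

The *sensitivity* is the form
$$\lambda=\frac{e_{N+1}}{8N\alpha\prod_i\theta_i},$$
evaluated on the positions of all small players. It is nonnegative. Since the core has only $N$ members, it vanishes when no alarm enters.

**Judges.** Judges report statistics to the free players. They are numbered $J=1,\dots,|\mathcal F|+2$ and have base probabilities $b_J=J/(100N^2)$. Judges 1 and 2 have statistic $V_1=V_2=\lambda$. Each $j\in\mathcal F$ has her own judge $J(j)$, with statistic $V_{J(j)}=(MC)_j$.

**The forms.** For a tied small player, $L_i$ is the extension of $y\mapsto sG_i(y/s)$ by the list $b$. For a judge, $L_J=b_J+\gamma\widetilde V_J$, where $\widetilde V_J$ is the extension of $y\mapsto V_J(y/s)$ by the other judges' base probabilities.

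A free player $j$ reads judge $J$ through
$$Z_J=\frac{y_J-b_J}{\gamma}\prod_{J'\ne J}\frac{y_{J'}-b_J}{b_{J'}-b_J}\prod_{l\ne j\text{ small}}\Big(1-\frac{y_l}{b_J}\Big).\tag{2}$$
This is a form in $y_{-j}$, because it is a constant multiple of $\prod_{l\ne j}(y_l-b_J)$. Her own form is
$$L_j=-\frac{Z_1-Z_2}{s(1/b_1-1/b_2)}-(\Theta-\theta_j)Z_1-Z_{J(j)} .\tag{3}$$

The budget is $T=\sum_Jb_J+s\Theta\le1/16$. Let $U\ge1$ bound all $|L_i|$ on the unit cube, and put $\Gamma=8U/\tau$. Judges have weight $1$, tied small players have weight $\Gamma$, and free players have weight $\Gamma^2$.

### 4.2 Proof of Theorem 4.2

Fix an equilibrium. Let $p$ list the core positions and let $w$ be the sum of the alarm positions. We write $C,\xi,v,r,\pi$ for the values at $p$. The next three lemmas are proved in Appendix A.

The first says that alarms and judges disturb the other players very little.

**Lemma 4.3.** *We have $p\in\Omega$, $w\le\sqrt\kappa$, and $p_i\le\theta_i+1/(10N)$ for $i\in\mathcal T$. There is $\chi\in[0,\alpha^2]$ such that:*

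1. *$|\sum_ip_i+w-\Theta|\le\chi$.*
2. *The position of a tied small player $i$ is $(G_i+\mathrm{err}_i)_+$, where $G_i$ is evaluated on the core players other than $i$, and $|\mathrm{err}_i|\le c_iBw+\chi$.*
3. *If $y_f>0$, then $\chi\le\alpha^2(w+\|C\|)$.*

The second says that the sensitivity dominates every violation.

**Lemma 4.4.** *We have $\|C\|+\beta v\le\varrho\lambda$ and $w\le\sqrt\kappa\,\lambda$. If $y_f=0$, then $\lambda\ge1$.*

The third gives the free players' gains. Its error term vanishes with $\lambda$.

**Lemma 4.5.** *For every free player, $\big|L_j(y_{-j})+\lambda(p_j-\theta_j)+(MC)_j\big|\le\delta\lambda$.*

*Proof of Theorem 4.2.* Suppose that $\lambda>0$, and put $u=-C/\lambda$. By Lemmas 4.4 and 4.5, $\|u\|\le\varrho$ and
$$\big|L_j(y_{-j})/\lambda+p_j-\theta_j-(Mu)_j\big|\le\delta\qquad(j\in\mathcal F).\tag{4}$$

*The filler enters.* A free player with $p_j>0$ has $L_j\ge0$ by (1). So (4) and (A1) give $p_j\le\theta_j+1/(10N)$, as for the tied core players. If $y_f=0$, then $\sum_ip_i\le\Theta-1/2+1/10$, contradicting Lemma 4.3(1). Hence $y_f>0$ and $\mu=0$.

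*The free players are contained.* If $p_j=0$, then (4) gives $L_j>0$, which (1) forbids. So $L_j=0$ for every free player. Lemma 4.3 gives $r\le Bw+\chi\le\delta$. Therefore $p$ tracks $u$.

*The case $v=0$.* By (A2), $\pi\ge3/4$, so the product alarms stay out. The box alarms have nonpositive targets at $p$, and so does at least one equation alarm for each $j$. Lemma 4.3 gives
$$w\le N\alpha\|C\|+4N\big(\alpha\beta Bw+\alpha^2(w+\|C\|)\big),$$
and thus $w\le2N\alpha\|C\|$.

Every monomial of $e_{N+1}$ contains an alarm, and those containing at least two sum to at most $e^{2N}w^2$. Since $\pi\le3/2$ and $w\le\sqrt\kappa$, we obtain $e_{N+1}\le2w\prod_i\theta_i$. Hence $\lambda\le\|C\|/2$, that is, $\|u\|\ge2$. But $\|\xi\|\le1$, which contradicts (A2).

*The case $v>0$.* Choose $j$ with $|\xi_j|>1$. By (A2), $\operatorname{sgn}(\xi_j)u_j\ge3/4$, so
$$\operatorname{sgn}(\xi_j)C_j\le-3\lambda/4 .$$
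Lemma 4.4 gives $Bv\le\lambda/8$ and $\|C\|/(4\varrho)\le\lambda/4$. Together with Lemma 4.3(3), it also gives $Br\le B^2w+B\chi\le\lambda/8$. So (A3) yields $\operatorname{sgn}(\xi_j)C_j\ge-\lambda/2$, a contradiction.

We conclude that $\lambda=0$. By Lemma 4.4, $C=0$, $v=0$, $w=0$ and $y_f>0$. By Lemma 4.3, $\chi=0$ and $r=0$. Thus $p$ is a solution.

Conversely, take a solution $p$ with $\pi(p)\ge1/2$. Give the core probabilities $sp$, the alarms probability $0$, and judge $J$ probability $b_J$. Every alarm has a nonpositive target, and all $V_J$ and $Z_J$ vanish. So (1) holds with all $\mu_i=0$, and Proposition 3.1(b) applies. ∎

## 5 Two Strategies Are FIXP-Complete

We first write equilibria as the zeros of quadratic equations with a boundary condition. A *Miranda system* is a list $\Phi_1,\dots,\Phi_W$ of rational polynomials of degree at most two such that
$$x_j\Phi_j(x)\ge0\quad\text{whenever } x\in[-1,1]^W\text{ and }|x_j|=1 .$$
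Its *zeros* are the points of $[-1,1]^W$ where every $\Phi_j$ vanishes. Proofs missing from this section are in Appendix B.

**Lemma 5.1.** *From a three-player game one can construct in polynomial time a Miranda system whose zeros, after a coordinate projection and rational affine rescaling of each coordinate, are exactly the equilibria of the game.*

### 5.1 Encoding Quadratic Equations

Fix a Miranda system $\Phi$. Put $k_j=j+5Wj^2$ for $1\le j\le2W$. The sum $k_j+k_l$ determines $j+l$ and $j^2+l^2$, and hence $\{j,l\}$. Let $d=2k_{2W}+1$ and $N=6d+1$. For $1\le a\le d$ put $\rho_a=a/(4d)$ and $t_a=a+1$. For a sufficiently small $c>0$, define
$$R_0(\omega)=\prod_{a=1}^d(\omega-\rho_a^2),\qquad E_0(\omega)=c\prod_{a=1}^d(\omega-t_a^2),$$
$$K_0(t)=tR_0(t^2)+E_0(t^2),\qquad Q_0(t)=R_0(t^2)^2K_0(t).$$
By a sign change, $K_0$ has a real root within $1/(16d)$ of each point $j/(4d)$ with $|j|\le d$. These are all its roots, and their sum is $-c$.

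**Players.** There is one core player for each root of $Q_0$, counted with multiplicity. Let $p_i^*$ be $1$ plus her root, and put $\Theta=N-c$. The players at the roots of $R_0(t^2)^2$ are tied: two of type $(a,+)$ at $\rho_a$, and two of type $(a,-)$ at $-\rho_a$. The roots of $K_0$ belong to $2d$ free players and the filler.

For $p\in\Omega$ write $z_i=p_i-1$ and
$$Q(t)=\prod_i(t-z_i),\qquad Q_{-i}(t)=\prod_{l\ne i}(t-z_l).$$
Let $E(t^2)$ be the even part of $Q(t)$. Let $S$ be the quotient of $E$ on division by $E_0$. Define polynomials $A=\sum_kA_k\omega^k$ and $D=\sum_kD_k\omega^k$ by
$$S-R_0^2=2R_0A+D,\qquad\deg D<d .$$
Division by a fixed polynomial is linear, so all $A_k$ and $D_k$ are forms in $p$.

**Ties.** A player of type $(a,\pm)$ has tie
$$H_i=1\pm\Big[\rho_a+\eta\Big(Q_{-i}(\pm t_a)-\frac{Q_0(t_a)}{t_a-\rho_a}\Big)\Big].$$
We also define the quadratic
$$q_a(\zeta)=(t_a-\zeta)\Big(\frac{\zeta-\rho_a}{\eta}+\frac{Q_0(t_a)}{t_a-\rho_a}\Big),$$
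which satisfies $q_a(\rho_a)=Q_0(t_a)$. Choose $\eta$ sufficiently small. Then on $\Omega$ each $H_i$ is within $1/(20N)$ of $p_i^*$ and is $1/(2N)$-Lipschitz. Also $q_a'>0$ on $[0,1/2]$.

**Coordinates.** We use $2d$ *raw coordinates*, all of which are forms vanishing at $p^*$.

- *Type 0:* $E(t_a^2)$ for $1\le a\le d$, and $A_k$ for $0\le k<d$ with $k\notin\{k_1,\dots,k_{2W}\}$.
- *Type 1:* $A_{k_j}$ for $1\le j\le W$.
- *Type 2:* $\big(Q(t_j)-Q_0(t_j)\big)/\big(2q_j'(\rho_j)\big)$ for $1\le j\le W$.

The next lemma is the source of exact multiplication.

**Lemma 5.2.** *Suppose that $p\in\Omega$, that $r(p)=0$, and that the raw coordinates of type 0 vanish. Then the players of type $(a,\pm)$ have $z_i=\pm\zeta_a$, where $\zeta_a$ is the unique point of $[0,1/2]$ with $q_a(\zeta_a)=Q(t_a)$. Moreover, $A$ is supported on the exponents $k_1,\dots,k_{2W}$, and $D=A^2$.*

*Proof.* Since $E(t_a^2)=0$, we have $Q(-t_a)=-Q(t_a)$. For a player of type $(a,\pm)$ put $\zeta=\pm z_i$. Her tie places $\zeta$ in $[0,1/2]$. For either sign,
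$$Q_{-i}(\pm t_a)=\frac{Q(t_a)}{t_a-\zeta},$$
so her tie says that $q_a(\zeta)=Q(t_a)$. As $q_a$ is increasing, all four players have the same $\zeta$.

Put $R(\omega)=\prod_a(\omega-\zeta_a^2)$. Then $Q(t)=R(t^2)^2K(t)$, where $K$ is monic of degree $2d+1$. The even part of $K$ vanishes at every $\pm t_a$, because $R(t_a^2)\ne0$. Its coefficient of $t^{2d}$ is $-\sum_iz_i=c$. Hence it equals $E_0(t^2)$, and so $S=R^2$.

Let $P=R-R_0$, which has degree less than $d$. Then
$$2R_0A+D=2R_0P+P^2 .$$
If $P\ne0$, the quotient of $P^2$ by $R_0$ has degree less than $\deg P$. Thus $\deg A=\deg P<d$. The type 0 conditions now give the claimed support, and $\deg P\le k_{2W}<d/2$. Therefore $A=P$ and $D=P^2$. ∎

Let $\Psi:\mathbb R^N\to\mathbb R^N$ list the residual $\sum_ip_i-\Theta$, the $4d$ residuals $p_i-H_i(p_{-i})$, and the $2d$ raw coordinates. Then $\Psi(p^*)=0$. Let $\mathcal J$ be its Jacobian at $p^*$.

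**Lemma 5.3.** *The matrix $\mathcal J$ is invertible, and $\|\mathcal J^{-1}\|\le2^{\mathrm{poly}(W)}$.*

**Constraints.** Choose $\varepsilon$ sufficiently small, and let $\xi$ be the raw coordinates divided by $\varepsilon$. Write $x$ and $x'$ for its parts of types 1 and 2. Extend $\Phi$ by
$$\Phi_{W+j}(x,x')=x_j'-\frac{q_j(\rho_j+\varepsilon x_j)-q_j(\rho_j)}{2\varepsilon q_j'(\rho_j)}\qquad(1\le j\le W).$$
The subtracted term is $x_j/2+O(\varepsilon)x_j^2$, so this is a Miranda system on $[-1,1]^{2W}$.

The constraints of types 1 and 2 are these $2W$ polynomials after the substitutions
$$x_j^2\mapsto D_{2k_j}/\varepsilon^2,\qquad x_jx_l\mapsto D_{k_j+k_l}/(2\varepsilon^2)\quad(j\ne l).$$
The results are forms. Under the hypotheses of Lemma 5.2 they equal $\Phi(x,x')$, because the sums $k_j+k_l$ are distinct. The constraints of type 0 are $C_j=\xi_j/\nu$, where $\nu$ is sufficiently small.

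Finally, let $\theta_i=p_i^*$ for tied players. For free players let $\theta_i$ be a rational within $\varepsilon^2$ of $p_i^*$, and choose $\theta_f$ so that the sum is $\Theta$. Let $M$ be a rational matrix within $\varepsilon^2$, entrywise, of the map
$$u\mapsto\big(\varepsilon\mathcal J^{-1}(0,u)\big)_{\mathcal F}.$$
Put $\delta=\varepsilon^2$. These data can be computed in polynomial time by bisecting for the roots of $K_0$ and using Lemma 5.3.

**Lemma 5.4.** *This core system is admissible, with a bound $B_0$ computable in polynomial time. Every $(x,x')\in[-1,1]^{2W}$ is attained at a point $p$ that satisfies the hypotheses of Lemma 5.2 and has $\pi(p)\ge1/2$.*

We can now state and prove Theorem 1.2 precisely.

**Theorem 5.5.** *Given a three-player game with rational payoffs, one can construct in polynomial time a two-strategy anonymous game and, for each pure strategy $\ell$, a player $i_\ell$ and rationals $a_\ell>0$ and $b_\ell$, such that*
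$$\big\{(a_\ell y_{i_\ell}+b_\ell)_\ell\ :\ y\text{ is an equilibrium of the anonymous game}\big\}$$
*is exactly the set of Nash equilibria of the given game.*

*Proof.* Apply Lemma 5.1, the construction above, and Theorem 4.2.

Every equilibrium gives a solution $p$. Its type 0 coordinates vanish, so Lemma 5.2 applies and $(x,x')$ is a zero of the extended system. In particular $x$ is a zero of the original system. The equation $\Phi_{W+j}=0$ says that $Q(t_j)=q_j(\rho_j+\varepsilon x_j)$, so $\zeta_j=\rho_j+\varepsilon x_j$. A player of type $(j,+)$ therefore enters with probability exactly
$$s(1+\rho_j+\varepsilon x_j).$$

Conversely, every zero $x$ extends to a zero $(x,x')$. By Lemma 5.4 it comes from a solution with $\pi\ge1/2$, and hence from an equilibrium. ∎

### 5.2 Implications

*Proof of Theorem 1.1.* Equilibria are the fixed points of the map
$$y_i\mapsto\min\{1,\max\{0,\,y_i+\mathbb E\,g_i(X_{-i})\}\}$$
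on the unit cube. The distribution of $X_{-i}$ is computed by a circuit of polynomial size that multiplies out $\prod_{j\ne i}(1-y_j+y_jt)$. This proves membership in both classes.

Theorem 5.5 is a separable-linear reduction from three-player games, so it proves FIXP-hardness. It multiplies distances by at most $\max_\ell a_\ell$, a number of polynomial bit length, so it also proves $\mathrm{FIXP}_a$-hardness. ∎

**Corollary 5.6.** *Given a two-strategy anonymous game and rational upper bounds on the entry probabilities, deciding whether some equilibrium obeys the bounds is $\exists\mathbb R$-complete.*

*Proof.* Membership follows from the circuit above. It is $\exists\mathbb R$-hard to decide whether a three-player game has an equilibrium in which every probability is at most $1/2$ [SS17]. Theorem 5.5 turns these conditions into upper bounds on entry probabilities. ∎

**Corollary 5.7.** *For every real algebraic number there is a two-strategy anonymous game with rational payoffs such that, in every equilibrium, the entry probabilities generate a field containing that number.*

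*Proof.* Bubelis [Bub79] gives a three-player game with rational payoffs and a unique equilibrium, in which the number is one player's payoff. Apply Theorem 5.5. ∎

## 6 Conclusion and Future Work

Computing an exact equilibrium of an anonymous game is FIXP-complete for every fixed number $k\ge2$ of strategies. Anonymity helps in finding profiles with small incentives to deviate, but locating a true equilibrium is as hard as in general games.

Our correspondence is not one-to-one, since the free players can exchange positions at a solution. It therefore does not determine the complexity of deciding whether an equilibrium is unique.

Our reduction also stores its answer in exponentially small differences between probabilities. For three-player games, strong hardness results are known even for locating an equilibrium within constant distance [EY10]. It would be interesting to extend them to two-strategy anonymous games.

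## References

- [BCL24] M. Babaioff, L. Cai and B. Lucier. Bundling in oligopoly: Revenue maximization with single-item competitors. arXiv:2406.13835, 2024.
- [Bub79] V. Bubelis. On equilibria in finite games. *International Journal of Game Theory*, 1979.
- [CDO15] X. Chen, D. Durfee and A. Orfanou. On the complexity of Nash equilibria in anonymous games. *STOC*, 2015.
- [CDS17] Y. Cheng, I. Diakonikolas and A. Stewart. Playing anonymous games using simple strategies. *SODA*, 2017.
- [DP09] C. Daskalakis and C. Papadimitriou. On oblivious PTAS's for Nash equilibrium. *STOC*, 2009.
- [DP15] C. Daskalakis and C. Papadimitriou. Approximate Nash equilibria in anonymous games. *Journal of Economic Theory*, 2015.
- [EY10] K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM Journal on Computing*, 2010.
- [GT15] P. Goldberg and S. Turchetta. Query complexity of approximate equilibria in anonymous games. *WINE*, 2015.
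- [Liu26] Z. Liu. On the limits of anonymity in equilibrium computation. arXiv:2610.16848, 2026.
- [Nas51] J. Nash. Non-cooperative games. *Annals of Mathematics*, 1951.
- [SS17] M. Schaefer and D. Štefankovič. Fixed points, Nash equilibria, and the existential theory of the reals. *Theory of Computing Systems*, 2017.
- [Zan67] W. Zangwill. Non-linear programming via penalty functions. *Management Science*, 1967.

## A Omitted Proofs in Section 4

Fix $B_1$, independent of $\gamma$ and $\tau$, with
$$B_1\ge\frac{N+1}{s}+2B+\frac{e^{2N}}{\alpha\prod_i\theta_i}.$$
We also require that the forms $\widetilde V_J$, and the forms $L_i/s$ of the tied small players, are bounded by $B_1$ and are $B_1$-Lipschitz on the unit cube.

In the given equilibrium put
$$\Delta=\max_J|y_J-b_J|,\qquad\Lambda=\max_J|V_J|,\qquad\iota=\max_{i\text{ tied}}\mu_i ,$$
where $V_J$ is evaluated on the positions of all small players.

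**Proof of Lemma 4.3.** Suppose that $\mu>\tau/8$. Then $y_f=0$. Every other small player has $\mu_i>U$ and stays out. The judges' probabilities sum to at most $\sum_Jb_J+(N+1)\gamma B_1<T$, a contradiction. Hence $\mu\le\tau/8$, and
$$\Delta\le\gamma B_1+\tau .\tag{5}$$

The budget now gives
$$\Big|\sum_ip_i+w-\Theta\Big|\le(N+1)\Delta/s\le B_1\Delta .\tag{6}$$
So the small positions sum to at most $2N$, and $p\in\Omega$.

For a tied small player, $L_i/s$ is within $B_1\Delta$ of her target evaluated on the other small positions. Removing the alarms from that list changes the target by at most $c_iBw$. By (1), each alarm has position at most $\kappa(B+2)$, so $w\le\sqrt\kappa$. By (1) and (A1), each tied core player has $p_i\le\theta_i+1/(10N)$.

Suppose next that $\Gamma\mu>\tau/8$. Then the filler and all free players stay out. This gives $\sum_ip_i\le\Theta-1/2+1/10$, contradicting (6). Hence $\iota\le\tau$.

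Put $\chi=B_1(\Delta+\iota)$, which is at most $\alpha^2$ by (5). Part 1 is (6). Part 2 follows from (1), the estimate of $L_i/s$ above, and $\mu_i/s\le B_1\iota$.

For part 3, each judge satisfies
$$|y_J-b_J-\gamma V_J|\le\gamma B_1\Delta+\iota,\qquad\text{so}\qquad\Delta\le2\gamma\Lambda+2\iota .\tag{7}$$
Every monomial of $e_{N+1}$ contains an alarm, so $e_{N+1}\le e^{2N}w$. Therefore
$$\Lambda\le\lambda+B\|C\|+Bw\le B_1(w+\|C\|).\tag{8}$$
If $y_f>0$, then $\iota=0$, and $\chi\le2\gamma B_1^2(w+\|C\|)\le\alpha^2(w+\|C\|)$. ∎

**Proof of Lemma 4.4.** Suppose first that $\pi<1/4$, which includes the case $y_f=0$. By Lemma 4.3, each of the $N+1$ product alarms has position at least $\kappa/8$. Hence
$$\lambda\ge\frac{(\kappa/8)^{N+1}}{8N\kappa^{N+2}(3/2)^N}\ge\kappa^{-1/2}.$$
All claims follow, since $\|C\|+\beta v\le(1+\beta)B$ and $w\le1$.

Suppose now that $\pi\ge1/4$, so that $y_f>0$. Add the lower bounds of Lemma 4.3 for the equation alarm with the largest target and, if $v>0$, the box alarm with the largest target. This gives
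$$w\ge\alpha(\|C\|+\beta v)-\alpha(1+\beta)Bw-2\alpha^2(w+\|C\|).$$
Thus $w\ge\alpha(\|C\|+\beta v)/2$. The monomials of $e_{N+1}$ that contain the whole core give
$$\lambda\ge\frac{\pi w}{8N\alpha}\ge\frac{w}{32N\alpha}.$$
So $\|C\|+\beta v\le64N\lambda$ and $w\le32N\alpha\lambda\le\sqrt\kappa\,\lambda$. ∎

**Proof of Lemma 4.5.** Here $O(\cdot)$ hides factors polynomial in $N$. By (5) and the choice of $\gamma$ and $\tau$, both $\Delta$ and $2\gamma B_1$ are at most $s^2$.

By (7), the first factor of (2) is $V_J+O(s^2\Lambda+\iota/\gamma)$. The second is $1+O(s^2)$. The small players other than $j$ have total probability $s(\Theta-p_j)+O(s^2)$, so the third is $1-s(\Theta-p_j)/b_J+O(s^2)$. Hence
$$Z_J=V_J\Big(1-\frac{s(\Theta-p_j)}{b_J}\Big)+O\Big(s^2\Lambda+\frac{\iota}{\gamma}\Big).$$
Substituting in (3) and using $V_1=V_2=\lambda$ gives
$$L_j=\lambda(\Theta-p_j)-\lambda(\Theta-\theta_j)-V_{J(j)}+O\Big(s\Lambda+\frac{\iota}{s\gamma}\Big).$$

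There are three errors to bound, and Lemma 4.4 controls each.

- We have $|V_{J(j)}-(MC)_j|\le Bw\le B\sqrt\kappa\,\lambda$.
- By (8), $\Lambda\le(1+B\varrho+B)\lambda$.
- We have $\iota\le\tau\lambda$, because $\iota>0$ forces $y_f=0$ and hence $\lambda\ge1$.

By the choices of $\kappa$, $s$ and $\tau$, each contributes at most $\delta\lambda/3$. ∎

## B Omitted Proofs in Section 5

**Proof of Lemma 5.1.** For each player $i$ and each of her strategies $\ell$, take a variable $x_{i\ell}\in[0,1]$. Let $u_{i\ell}$ be a variable defined as the expected payoff of that strategy, which is a quadratic polynomial in $x$. Define further variables, in order, by
$$h_{i\ell}=u_{i\ell}-\sum_kx_{ik}u_{ik},\qquad m_{i\ell}=|h_{i\ell}|,$$
$$g_{i\ell}=x_{i\ell}+h_{i\ell}+m_{i\ell}+\Big(1-\sum_kx_{ik}\Big)^2,\qquad a_{i\ell}=|g_{i\ell}| .$$
Each variable receives a range and a polynomial. Below, $\Xi$ is a positive rational bound on the absolute value of the defining expression over the ranges of the earlier variables.

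- A variable $z$ defined by a quadratic $q$ has range $[-\Xi,\Xi]$ and polynomial $z-q$.
- A variable $z$ defined as $|z'|$ has range $[0,\Xi]$ and polynomial $z^2-z'^2$.
- The variable $x_{i\ell}$ has polynomial $x_{i\ell}\sum_ka_{ik}-a_{i\ell}$.

Each polynomial is nonpositive at the lower end of its variable's range and nonnegative at the upper end, for all values of the other variables in their ranges. Rescaling the ranges to $[-1,1]$ by increasing affine maps gives a Miranda system of polynomial size.

At a zero, every defined variable has its defined value. So $a_{i\ell}=g_{i\ell}\ge0$ and $\sum_ka_{ik}>0$. Summing the last family of equations over $\ell$ gives $\sum_\ell x_{i\ell}=1$. These equations then reduce to
$$x_{i\ell}\sum_k(h_{ik})_+=(h_{i\ell})_+ .$$
If the sum were positive, every strategy in use would have $h_{i\ell}>0$, contradicting $\sum_\ell x_{i\ell}h_{i\ell}=0$. Hence all $h_{i\ell}\le0$, and $x$ is an equilibrium. Conversely, at an equilibrium $a_{i\ell}=x_{i\ell}$, and all equations hold. ∎

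**Proof of Lemma 5.3.** Let $K(t)$ be the product of $t-z_i$ over the free players and the filler. First regard $\Psi$ as a function of the tied positions and the $2d+1$ nonleading coefficients of $K$. In these variables the base point is rational, and the Jacobian is a rational matrix of polynomial bit length.

Take a vector in its kernel, and compute to first order along that vector. The first two paragraphs of the proof of Lemma 5.2 remain valid to first order. They use only that the $t_a^2$ are distinct and that $q_a'(\rho_a)$, $t_a-\rho_a$ and $R_0(t_a^2)$ are nonzero. Thus the tied players sit at $\pm\zeta_a$ with $q_a(\zeta_a)=Q(t_a)$, the even part of $K$ is unchanged, and $S=R^2$.

Since $P=R-R_0$ vanishes at the base point, $P^2=0$ to first order, and so $A=P$. The coordinates of types 0 and 1 show that $P$ uses only the $W$ exponents $k_{W+1},\dots,k_{2W}$. The coordinates of type 2 give $\zeta_j=\rho_j$, and hence $P(\rho_j^2)=0$, for $j\le W$. By Descartes' rule of signs, a nonzero polynomial with at most $W$ terms has fewer than $W$ positive roots. So $P=0$.

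The roots of $R_0$ are simple, so $\zeta_a=\rho_a$ for every $a$. Therefore $Q(t_a)=Q_0(t_a)$ and $K(t_a)=K_0(t_a)$. The difference $K-K_0$ is odd, has degree at most $2d-1$, and vanishes at all $2d$ points $\pm t_a$. It is therefore zero, and the kernel is trivial.

A nonsingular rational matrix of polynomial bit length has an inverse of norm $2^{\mathrm{poly}(W)}$. It remains to compose with the map from the roots of $K$ to its coefficients. The Jacobian of that map has entries of size $2^{O(d)}$, and its determinant is, up to sign, the Vandermonde product of the roots. These are at least $1/(8d)$ apart, so its inverse has norm $2^{\mathrm{poly}(W)}$ as well. ∎

**Proof of Lemma 5.4.** Here $O(\cdot)$ hides factors that are independent of $\varepsilon$ and $\nu$ and are at most exponential in a polynomial of the input size.

The norm of $\mathcal J^{-1}$ and the second derivatives of $\Psi$ near $p^*$ are $O(1)$. By the inverse function theorem in its contraction-mapping form, $\Psi$ is injective on a ball of radius $1/O(1)$ about $p^*$. Its inverse there is $O(1)$-Lipschitz, and its image contains a ball of radius $1/O(1)$ about $0$.

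Thus every $(x,x')\in[-1,1]^{2W}$ is attained within distance $O(\varepsilon)$ of $p^*$, with zero residuals and zero coordinates of type 0. At such a point $\pi=1+O(\varepsilon)$. This proves the second assertion.

*Condition (A1)* follows from the choice of $\eta$ and from $\|M\|=O(\varepsilon)$.

*Condition (A2).* Let $p$ track $u$, and put $p^\circ=p^*+\varepsilon\mathcal J^{-1}(0,u)$. By Taylor's theorem,
$$\Psi(p^\circ)=(0,\varepsilon u)+O(\varepsilon^2).$$
Hence $r(p)$, $r(p^\circ)$ and $\|p_{\mathcal F}-p^\circ_{\mathcal F}\|$ are all $O(\varepsilon^2)$.

The ties are $1/(2N)$-Lipschitz, so the tied coordinates of $p$ and $p^\circ$ differ by at most $O(\varepsilon^2)+\|p-p^\circ\|/(2N)$. The residual of the sum then bounds the difference in the filler's coordinate. Altogether,
$$\|p-p^\circ\|\le O(\varepsilon^2)+\tfrac12\|p-p^\circ\| .$$
So $p=p^\circ+O(\varepsilon^2)$. This gives $\xi(p)=u+O(\varepsilon)$ and $\pi(p)=1+O(\varepsilon)$.

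*Condition (A3).* For a coordinate of type 0, $C_j$ has the sign of $\xi_j$, and there is nothing to prove. Consider a coordinate $j$ of type 1 or 2 with $|\xi_j(p)|\ge1$.

We have just seen that $p=p^*+O(\varepsilon)$. So there is a point $p'$ with the same $(x,x')$, zero residuals and zero coordinates of type 0, such that
$$\|p-p'\|=O\big(r(p)+\nu\|C(p)\|\big).$$
By Lemma 5.2, $C_j(p')=\Phi_j(x,x')$.

Clip $(x,x')$ to $[-1,1]^{2W}$. This moves it by at most $v(p)$, to a point where $\operatorname{sgn}(\xi_j(p))\Phi_j\ge0$ by the Miranda condition. The constraints of types 1 and 2 do not involve $\nu$. Hence there is $B_0=O(\varepsilon^{-2})$, independent of $\nu$, such that
$$\operatorname{sgn}(\xi_j(p))\,C_j(p)\ge-B_0\big(v(p)+r(p)+\nu\|C(p)\|\big).$$
Since $\nu\le1/(4\varrho B_0)$, condition (A3) follows. ∎
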